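# The sharp sampling threshold for perfect matchings in regular bipartite graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Add the edges of a $k$-regular bipartite graph with $n$ vertices per side in random order. Glebov, Luria and Simkin proved that a perfect matching typically appears as soon as the last isolated vertex disappears, provided $k\gg n/\log^{1/3}n$. We determine the degree at which this becomes true for every host graph: it is $(1+o(1))(\log 2)^2\,n/(\log n\log\log n)$. We also determine asymptotically, for every $k$, the sampling probability needed to preserve a perfect matching in every such graph. This closes the $\log^2 n$ gap in the uniform sampling theorem of Goel, Kapralov and Khanna.

## 1. Introduction

Let $\mathcal G(n,k)$ be the set of simple $k$-regular bipartite graphs with $n$ vertices in each class. For $G\in\mathcal G(n,k)$, the random subgraph $G_p$ keeps each edge independently with probability $p$. Logarithms are natural. "Whp" means with probability tending to $1$ as $n\to\infty$, uniformly over the graphs in question.

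Every $G\in\mathcal G(n,k)$ has a perfect matching. How large must $p$ be for one to survive in $G_p$, and when are isolated vertices the only obstacle?

### Previous results

Goel, Kapralov and Khanna [5] proved that $p=O(n\log n/k^2)$ suffices for every $G$. For $\sqrt{n/\log n}<k\le n/\log n$, they constructed graphs for which $p=o(n/(k^2\log n))$ does not suffice. These bounds differ by a factor of $\log^2n$.

Glebov, Luria and Simkin [4] added the edges of $G$ in random order. They proved that, for $k=\omega(n/\log^{1/3}n)$, whp a perfect matching appears exactly when the last isolated vertex disappears. Using the construction of [5], they showed that this fails for some graphs with $k=\Omega(n/(\log n\log\log n))$. The range in between was left open.

To my knowledge these are the best bounds for arbitrary regular bipartite hosts. Stronger results are known for hosts with extra structure, such as Cartesian products (Diskin and Geisler [3]) and vertex-transitive graphs (Cao, Lu and Zhao [2]).

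### New results

We close both gaps, including the leading constants. Throughout, put
$$\kappa=(\log 2)^2,\qquad m=\frac nk,\qquad T=\frac{\kappa m}{\log(2m)}.$$
Fix $\varepsilon\in(0,1)$ and an integer $r\ge1$. By König's theorem, a bipartite graph has $r$ edge-disjoint perfect matchings exactly when it has an *$r$-factor*, that is, a spanning $r$-regular subgraph.

**Theorem 1 (hitting time).** *Let $k_*=\kappa n/(\log n\log\log n)$, and add the edges of $G$ in uniformly random order.*

*(a) If $k\ge(1+\varepsilon)k_*$, then for every $G\in\mathcal G(n,k)$, whp an $r$-factor appears at the moment the minimum degree reaches $r$.*

*(b) If $k\le(1-\varepsilon)k_*$ and $k/\log n\to\infty$, then for some $G\in\mathcal G(n,k)$, whp there is no perfect matching at that moment.*

**Theorem 2 (sampling threshold).**

*(a) Suppose $k/\sqrt{n/\log n}\to\infty$, and let*
$$p_*=\max\left\{\frac{\log n}{k},\ \frac{(\log2)^2\,n}{k^2\log(2n/k)}\right\}.$$
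*If $p\ge(1+\varepsilon)p_*$, then for every $G\in\mathcal G(n,k)$, whp $G_p$ has an $r$-factor. If $p\le(1-\varepsilon)p_*$, then for some $G\in\mathcal G(n,k)$, whp $G_p$ has no perfect matching.*

*(b) Fix $p\in(0,1)$, and let*
$$\psi(p)=\max_{j\in\{1,2,\dots\}}\ j\log\frac1{1-(1-p)^j},\qquad k_p=\sqrt{\frac{2\psi(p)\,n}{\log n}}.$$
*If $k\ge(1+\varepsilon)k_p$, then for every $G\in\mathcal G(n,k)$, whp $G_p$ has an $r$-factor. If $1\le k\le(1-\varepsilon)k_p$, then for some $G\in\mathcal G(n,k)$, whp $G_p$ has no perfect matching.*

For example, $k_{1/2}=\sqrt{2n/\log_2n}$.

It is convenient to work in continuous time. Give the edges independent exponential labels of mean $k$, and let $G(t)$ consist of the edges with label at most $t$. The edges then arrive in uniformly random order, and $G(t)$ is distributed as $G_p$ with $p=1-e^{-t/k}$. Let $\tau_{\rm deg}$ and $\tau_{\rm fac}$ be the first times at which $G(t)$ has minimum degree at least $r$ and an $r$-factor, respectively.

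**Theorem 3.** *For all $r\le k\le n$ and all $G\in\mathcal G(n,k)$, whp*
$$\tau_{\rm fac}\le\max\{\tau_{\rm deg},(1+\varepsilon)T\}.$$

The negative statements come from optimising the construction of [5]. The main contribution is the matching positive statements.

### Method

We follow the strategy of Diskin and Geisler [3]. Degree summation shows that an obstruction to a matching forces many boundary edges to be absent. Sets with small boundary are few, because each is a union of cells corrected by a few exceptional vertices. Connected pieces are counted by rooted trees.

In [3] the cells come from the product structure. We show that suitable cells exist in every regular bipartite graph. Random contraction, due to Karger and Stein [8], then reduces the problem to networks with about $n/k$ nodes. The principle that simple graphs can be contracted to roughly this size while preserving nontrivial small cuts is familiar from minimum-cut algorithms [9].

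A union bound over the cuts of these networks would require time of order $m$. We save the last factor of $\log m$, and obtain the constant $\kappa$, by sending random walks along a flow. Related walks appear in the matching algorithm of [6], and we generate ours from stacks as in Wilson's algorithm [10].

## 2. Preliminaries

We identify spanning subgraphs with their edge sets. Besides the integral max-flow min-cut theorem, we use two standard facts.

* **Harris's inequality [7].** An increasing and a decreasing event of independent real random variables are non-positively correlated.
* **Tree counting [1, Lemma 2].** In a graph of maximum degree $k$, at most $(ek)^{q-1}$ trees on $q$ vertices contain a given vertex.

### Obstructions

Let $G\in\mathcal G(n,k)$ have classes $X,Y$ and vertex set $V$. For $U\subseteq V$, let $\partial U$ be the set of edges of $G$ with exactly one end in $U$. Let $\partial^+U$ be the set of edges between $U\cap X$ and $Y\setminus U$, and put $b(U)=|U\cap X|-|U\cap Y|$. Summing degrees over $U\cap X$ and over $U\cap Y$ gives
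$$2|\partial^+U|=k\,b(U)+|\partial U|,\qquad\text{and hence}\qquad k\,b(U)\le|\partial^+U|.\tag{1}$$
This is the bipartite form of the degree summation in [3]; see also [4, 5].

Call $U$ an *obstruction* for $H\subseteq G$ if
$$|H\cap\partial^+U|<r\,b(U).$$
In particular, an obstruction has $b(U)\ge1$. A graph $H$ has an $r$-factor if and only if it has no obstruction. This is max-flow min-cut, with capacity $r$ from a source to each vertex of $X$, capacity $1$ on each edge of $H$ directed from $X$ to $Y$, and capacity $r$ from each vertex of $Y$ to a sink.

### A tail bound

For $s\ge1$, the probability that at most $\ell$ of $h$ given edges lie in $G(s)$ is at most
$$\sum_{i\le\ell}\frac{(hs/k)^i}{i!}e^{-s(h-i)/k}\le s^\ell e^{h/k}e^{-s(h-\ell)/k}.$$
If $k,s\to\infty$ and $\ell=O(h/k)$, this is at most
$$\exp\bigl(-(1-o(1))\,sh/k\bigr).\tag{2}$$
Each vertex of $X$ is isolated in $G(s)$ independently with probability $e^{-s}$. Together with (2) for $h=k$ and a union bound, this shows that whp
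$$\tau_{\rm deg}=(1+o(1))\log n\qquad\text{if }k\to\infty.\tag{3}$$

### The constant

For $x>0$ put
$$\varphi(x)=-x\log(1-e^{-x}),\qquad \rho(x)=\max_{j\in\{1,2,\dots\}}\varphi(jx).$$
Then $\rho(x)\le\kappa$. Indeed, with $y=e^{-x}$ we have $\varphi(x)=\log y\,\log(1-y)$, which is symmetric about $y=1/2$. Its derivative in $y$ has the sign of $(1-y)\log(1-y)-y\log y$. This last function is concave on $[0,1/2]$ and vanishes at both ends, so it is nonnegative there. The maximum is therefore at $y=1/2$.

Call $(N,t,k)$ *$(c,\varepsilon)$-admissible* if
$$\rho(t/k)\le c\qquad\text{and}\qquad cN\le(1-\varepsilon)\,t\log t.$$
The constant $c>0$ is always fixed, so admissibility implies $N=O(t\log t)$.

Since $\varphi$ tends to $0$ at both $0$ and $\infty$, it is uniformly continuous as a function of $\log x$. This gives the following.

**Stability.** If $(N,t,k)$ is $(c,\varepsilon)$-admissible, $t\to\infty$, $t'=(1-o(1))t$ and $N'\le N+o(t\log t)$, then $(N',t',k)$ is eventually $((1+\varepsilon/4)c,\varepsilon/2)$-admissible.

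All our positive results follow from one proposition.

**Proposition 4.** *Fix $r,c,\varepsilon$. Suppose that $k\ge n^{1/3}$, that $0.9\log n\le t\le5k\log n$, and that $(m,t,k)$ is $(c,\varepsilon)$-admissible. Then for every $G\in\mathcal G(n,k)$, whp every $H$ with $G(t)\subseteq H\subseteq G(3t)$ and minimum degree at least $r$ has an $r$-factor.*

## 3. Random subnetworks

A *network* is a finite directed graph whose arcs $a$ have weights $w_a\in\frac1k\mathbb Z_{\ge0}$. At time $t$, each arc is *open* independently with probability $1-e^{-tw_a}$. Loops may be discarded, and parallel arcs may be merged by adding their weights. Write $w^+(U)$ and $w^-(U)$ for the total weights leaving and entering a node set $U$.

In this section the network has $N$ nodes, $(N,t,k)$ is $(c,\varepsilon)$-admissible, and $t$ is sufficiently large in terms of $c$ and $\varepsilon$.

**Lemma 5.** *Let $A,B$ be disjoint node sets. Suppose that $w^+(U)\ge1$ whenever $A\subseteq U$ and $U\cap B=\emptyset$. Then there is an open directed path from $A$ to $B$ with probability at least $1-\exp(-t^{\varepsilon/11})$.*

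*Proof.* The hypothesis forces $A$ and $B$ to be nonempty. Contract each to a single node. By max-flow min-cut and cancellation of cycles, there is an acyclic $A$–$B$ flow $f\le w$ of value $1$ with values in $\frac1k\mathbb Z$. By monotonicity we may replace $w$ by $f$.

For $v\ne B$, let $f_v$ be the flow out of $v$, and discard $v$ if $f_v=0$. Let $P$ be the random path from $A$ to $B$ that leaves $v$ along the arc $a$ with probability $f_a/f_v$. Induction along a topological order gives $\mathbb P(v\in P)=f_v$.

Put $\delta=\varepsilon/10$. Call $v\ne B$ *light* if $f_v<t^{\delta-1}$, and *heavy* otherwise. Define
$$\operatorname{cost}(P)=\sum_{v\in P\text{ light}}-\log(1-e^{-tf_v}),\qquad \operatorname{load}(P)=\sum_{v\in P\text{ light}}f_v.$$
By admissibility,
$$\mathbb E\operatorname{cost}(P)\le\frac1t\sum_v\varphi(tf_v)\le\frac{cN}t\le(1-\varepsilon)\log t.$$
Also $\mathbb E\operatorname{load}(P)\le Nt^{2\delta-2}=o(\Lambda)$, where $\Lambda=t^{3\delta-1}$. Markov's inequality gives
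$$\mathbb P\bigl(\operatorname{cost}(P)\le(1-\varepsilon/2)\log t\ \text{ and }\ \operatorname{load}(P)\le\Lambda\bigr)\ge\varepsilon/2-o(1).\tag{4}$$

Generate the open arcs as follows. At each $v\ne B$ place an infinite stack of independent outgoing arcs with law $f_a/f_v$. Take independent Poisson variables $\nu_v$ with means $tf_v$, and open the arcs that occur among the first $\nu_v$ entries at $v$. By Poisson splitting, this gives the correct distribution.

Run $K=\lceil t^{1-4\delta}\rceil$ walks from $A$, one after another. At each node, a walk reads and follows the first unread entry of the stack; we say that it *uses* the node. The walk stops when it reaches $B$, or when the sum of $f_v$ over the light nodes it has used exceeds $\Lambda$. The walks are thus independent truncated copies of $P$, and are independent of $(\nu_v)$.

A walk *succeeds* if it reaches $B$, none of its light nodes was used by an earlier walk, and $\nu_v\ge1$ at each of its light nodes.

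Condition on the earlier walks and on $\nu_v$ at the light nodes they used. The sum of $f_v$ over these nodes is at most $2K\Lambda=o(1)$, so a fresh copy of $P$ avoids them with probability $1-o(1)$. By (4), with probability at least $\varepsilon/4$ the next walk avoids them, reaches $B$, and has cost at most $(1-\varepsilon/2)\log t$.

The variables $\nu_v$ at the light nodes of such a walk are still unexposed. They are all positive with probability $e^{-\operatorname{cost}}\ge t^{5\delta-1}$. Hence
$$\mathbb P(\text{no walk succeeds})\le\bigl(1-\tfrac\varepsilon4t^{5\delta-1}\bigr)^K\le\exp(-\varepsilon t^\delta/4).$$

For a heavy node $v$, let $D_v$ be the number of entries read there. It is independent of $\nu_v$ and is dominated by $\operatorname{Bin}(K,f_v)$. Since $K=o(t)$,
$$\mathbb P(D_v>\nu_v)\le\mathbb Ee^{D_v-\nu_v}\le\exp\bigl((e-1)Kf_v-(1-e^{-1})tf_v\bigr)\le\exp(-t^\delta/2).$$

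If a walk succeeds and $D_v\le\nu_v$ at every heavy node, then that walk is an open path. The failure probability is therefore at most $\exp(-\varepsilon t^\delta/4)+N\exp(-t^\delta/2)\le\exp(-t^{\varepsilon/11})$. ∎

The next lemma treats all cuts at once. A short first round reduces the problem to few applications of Lemma 5.

**Lemma 6.** *Suppose that $b(U):=w^+(U)-w^-(U)$ is an integer for every node set $U$. With probability at least $1-\exp(-t^{\varepsilon/23})$, every $U$ with $b(U)\ge1$ has an open outgoing arc.*

*Proof.* Note that $b(U)=\sum_{v\in U}b(v)$. Merge parallel arcs. Expose the open arcs in two independent rounds, of durations $t_1=t/\log t$ and $t_2=t-t_1$. Call $U$ *closed* if no arc leaving it opens in the first round.

Put $L=\lceil\log^3t\rceil$. The probability that some closed set has $b(U)>L$ is at most $2^Ne^{-t_1L}\le e^{-t}$. Fix a first round in which this does not happen.

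Give the open arcs infinite capacity. Join a new source to each $v$ with $b(v)>0$, and join each $v$ with $b(v)<0$ to a new sink, with capacity $|b(v)|$ in both cases. Let $b_0=\sum_v\max\{b(v),0\}$. The finite cuts correspond to closed sets $U$, and have capacity $b_0-b(U)\ge b_0-L$.

A maximum flow therefore gives nonnegative integers $g_a$, supported on the open arcs, such that
$$\beta(v):=b(v)-g^+(v)+g^-(v)$$
has positive values summing to at most $L$. The function $\beta$ is integer-valued and sums to zero, so its support $I$ has at most $2L$ elements.

Augment the network by adding, for each $a$ with $g_a>0$, a reverse arc of weight $g_a$. In the augmented network, the weight leaving any set $W$ minus the weight entering it equals $\beta(W)$. In the second round, we also open the reverse arcs, using auxiliary randomness.

Let $U$ be closed with $b(U)\ge1$, and let $\Gamma$ be the set of original arcs $a$ that enter $U$ and have $g_a>0$. Since $g^+(U)=0$,
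$$b(U)+g(\Gamma)=\beta(U)\le L.$$
In particular $|\Gamma|\le L$. Call $(I\cap U,\Gamma)$ the *fingerprint* of $U$. The number of fingerprints is at most
$$4^L(N^2+1)^L=\exp(O(\log^4t)).$$

Fix such a $U$, put $A=I\cap U$ and $B=I\setminus U$, and delete the added reverses of the arcs in $\Gamma$. Any $W$ that contains $A$ and avoids $B$ has $\beta(W)=\beta(U)$. The weight leaving $W$ is therefore still at least $\beta(U)-g(\Gamma)=b(U)\ge1$.

By stability and Lemma 5, the second round opens an $A$–$B$ path in this network, except with probability at most $\exp(-t_2^{\varepsilon/22})$. Such a path leaves every closed set with this fingerprint. It does so along an original arc, because all reverse arcs leaving that set were deleted. A union bound over fingerprints bounds the total failure probability by
$$e^{-t}+\exp\bigl(O(\log^4t)-t_2^{\varepsilon/22}\bigr)\le\exp(-t^{\varepsilon/23}).\qquad∎$$

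## 4. Obstructions without small components

In Sections 4–6 we assume the hypotheses of Proposition 4 and take $n$ large. In particular, $m=O(t\log t)$.

Call $U\subseteq V$ *solid* in $H$ if every component of $H[U]$ and of $H[V\setminus U]$ has at least $\log n$ vertices. Adding edges to $H$ preserves this property.

**Lemma 7.** *Whp the following holds. If some $H$ with $G(t)\subseteq H\subseteq G(3t)$ has minimum degree at least $r$ and no $r$-factor, then some obstruction for $G(t)$ is solid in $G(3t)$.*

*Proof.* Call a set $Q$ of size $q$ *bad* if $2\le q<\log n$, the graph $G(3t)[Q]$ is connected, and some $j=\lfloor q/2\rfloor+1$ vertices of $Q$ together send at most $rq$ edges of $G(t)$ to $V\setminus Q$.

These $j$ vertices send at least $j(k-q)=(1-o(1))jk$ edges of $G$ to $V\setminus Q$. The labels of those edges are independent of the labels inside $Q$. Also $j\ge3/2+q/6$. By tree counting and (2), the expected number of bad sets is at most
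$$\sum_{q\ge2}2n(3et)^{q-1}2^qe^{-0.98t(3/2+q/6)}\le2ne^{-1.47t}\sum_{q\ge2}\bigl(6et\,e^{-0.16t}\bigr)^q=o(1),$$
since $t\ge0.9\log n$.

Assume there is no bad set, and let $H$ be as in the statement. Then every component of $H$ has at least $\log n$ vertices. Choose an obstruction $U$ for $H$ that minimises $|H\cap\partial U|$. It suffices to show that $U$ is solid in $H$.

Suppose $Q$ is a component of $H[U]$ with $|Q|<\log n$. Then $Q$ is not an obstruction for $H$. Otherwise more than half its vertices would lie in $X$, and they would send fewer than $r|Q|$ edges out of $Q$. This contradicts the minimum degree if $|Q|=1$, and makes $Q$ bad if $|Q|\ge2$.

No edge of $H$ joins $Q$ to $U\setminus Q$. Hence $b(\cdot)$, $|H\cap\partial^+(\cdot)|$ and $|H\cap\partial(\cdot)|$ are all additive over these two sets, and so $U\setminus Q$ is an obstruction. Since $Q$ is not a component of $H$, we have $H\cap\partial Q\ne\emptyset$. This contradicts the choice of $U$.

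Interchanging $X$ with $Y$ and $U$ with $V\setminus U$ preserves $b(U)$, $\partial^+U$ and $\partial U$. The same argument therefore applies to the components of $H[V\setminus U]$. ∎

## 5. Reduction to small partitions

For a partition $\mathcal P$ of $V$, a *$\mathcal P$-set* is a union of parts. The next lemma replaces the count of small-boundary sets in [3]. Its loss is a power of $t$ rather than a power of $n$, which is what allows $t$ to be close to $\log n$.

**Lemma 8.** *Let $\alpha\ge1$ be an integer, and let $\mathcal U$ be a family of sets $U\subseteq V$ with $|\partial U|\le\alpha k$. Let $O(\mathcal P)$ be the event that some $\mathcal P$-set in $\mathcal U$ is an obstruction for $G(t)$. Suppose that $\mathbb P(O(\mathcal P))\le\eta$ for every fixed partition $\mathcal P$ with at most $m+5\alpha$ parts. Then*
$$\mathbb P\bigl(\text{some }U\in\mathcal U\text{ is an obstruction for }G(t)\text{ and is solid in }G(3t)\bigr)\le t^{10\alpha}\eta.$$

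*Proof.* **Step 1: cells.** Start with the partition $\{V\}$. As long as some part can be split into two sets, each of size at least $k/4$, with at most $\alpha k$ edges of $G$ between them, split it. Call the final parts *regions*. There are at most $8m$ regions, and at most $8m\alpha k$ edges join different regions.

Let $Z$ be the set of vertices with at least $k/4$ neighbours outside their region. Then $|Z|\le64m\alpha$. The *cells* are the singletons of $Z$ and the nonempty sets $W\setminus Z$, where $W$ is a region. There are at most $72m\alpha$ cells. The set $F$ of edges joining different cells satisfies
$$|F|\le8m\alpha k+k|Z|\le72m\alpha k.$$

Let $U\in\mathcal U$. No region $W$ can be split further, so one of $W\cap U$ and $W\setminus U$ has fewer than $k/4$ vertices. Choose such a set and call it $S_W$. Put
$$S(U)=\bigcup_W(S_W\setminus Z),\qquad U_0=U\mathbin\triangle S(U).$$
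Then $U_0$ is a union of cells.

Each $v\in S_W\setminus Z$ has more than $k/2$ neighbours in $W\setminus S_W$. The corresponding edges lie in $\partial U$, and their other ends are outside $S(U)$. Thus, in passing from $U$ to $U_0$, each vertex of $S(U)$ removes more than $k/2$ edges from the boundary and adds fewer than $k/2$. Consequently
$$|S(U)|\le2\alpha,\qquad|\partial U_0|\le\alpha k.\tag{5}$$

**Step 2: contraction.** A set of $s$ vertices spans at most $s^2/4$ edges. If $1\le s\le2k-1$, its boundary therefore has size at least $s(2k-s)/2\ge k-\frac12$, and hence at least $k$. Put $M=\lceil m\rceil$. At most $M$ parts of any partition have $2k$ or more vertices. So a partition into $j$ parts has at least $(j-M)k/2$ edges between different parts.

Start with the cells. While there are $j>M+2\alpha$ parts, choose a uniformly random edge of $G$ between different parts and merge those two parts. Do this independently of the edge labels, and let $\mathcal P$ be the resulting partition.

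If $U_0$ is a union of the current $j$ parts, then by (5) the next step destroys this property with probability at most $2\alpha/(j-M)$. Let $J$ be the number of cells. If $J>M+2\alpha$, then
$$\mathbb P(U_0\text{ is a }\mathcal P\text{-set})\ge\prod_{i=2\alpha+1}^{J-M}\Bigl(1-\frac{2\alpha}i\Bigr)=\binom{J-M}{2\alpha}^{-1}\ge(100m)^{-2\alpha}.\tag{6}$$
If $J\le M+2\alpha$, the probability is $1$, so the final bound still holds.

For $|S|\le2\alpha$, let $\mathcal P_S$ be obtained from $\mathcal P$ by making each vertex of $S$ a singleton. It has at most $M+4\alpha\le m+5\alpha$ parts. If $U_0$ is a $\mathcal P$-set, then $U$ is a $\mathcal P_{S(U)}$-set.

**Step 3: exceptional vertices.** Write $G^+=G(3t)$. Call $S\subseteq V$ *anchored* if every component of $G^+[S]$ has at least $\log n$ vertices or meets an edge of $G^+\cap F$. Adding edges to $G^+$ preserves this property.

If $U$ is solid in $G^+$, then $S(U)$ is anchored. To see this, let $Q$ be a component of $G^+[S(U)]$ that meets no edge of $G^+\cap F$. Then $Q$ lies in a single cell $W\setminus Z$, and $Q\subseteq S_W$. Every edge of $G^+$ leaving $Q$ ends in that cell but outside $S(U)$, so it belongs to $\partial U$. Thus $Q$ is a component of $G^+[U]$ or of $G^+[V\setminus U]$, and $|Q|\ge\log n$.

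We claim that
$$\sum_{|S|\le2\alpha}\mathbb P(S\text{ is anchored})\le(4e)^\alpha t^{6\alpha}.\tag{7}$$
For each component $Q$ of an anchored set, with $|Q|=q$, the graph $G^+$ contains a *certificate of order $q$* of one of three kinds:

1. a spanning tree of $Q$, where $q\ge\log n$;
2. a spanning tree of $Q$ together with an edge of $F$ leaving $Q$;
3. a spanning tree of $Q$ that contains an edge of $F$.

We regard $Q$ as part of the certificate. Give a certificate with $i$ edges the weight $(3t/k)^i$, which bounds the probability that it lies in $G^+$. By tree counting, the total weights of the three kinds are at most
$$2e^q(3et)^{q-1},\qquad 2|F|\frac{3t}k(3et)^{q-1},\qquad q|F|\frac{3t}k(3et)^{q-2},$$
respectively. The first bound uses $n\le e^q$. For the third, delete the edge of $F$ and count the two resulting rooted trees. Since $|F|t/k=O(\alpha t^2\log t)$, the total weight of order $q$ is at most $\alpha t^{3q}$.

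Certificates of different components are edge-disjoint, and together they determine $S$. There are $\binom{2\alpha}j$ sequences of $j$ positive orders with sum at most $2\alpha$. Summing over unordered collections of certificates bounds the left side of (7) by
$$\sum_{j\ge0}\frac1{j!}\binom{2\alpha}j\alpha^jt^{6\alpha}\le(4e)^\alpha t^{6\alpha},$$
as claimed.

**Step 4: conclusion.** Let $\mathcal E$ be the event in the statement. When it occurs, choose a witness $U$ as a function of the labels. By (6), with conditional probability at least $(100m)^{-2\alpha}$, the set $U_0$ is a $\mathcal P$-set. In that case $S=S(U)$ is anchored and $O(\mathcal P_S)$ occurs.

For fixed $\mathcal P$ and $S$, being anchored is a decreasing event in the labels, while $O(\mathcal P_S)$ is increasing. Harris's inequality and (7) give
$$(100m)^{-2\alpha}\,\mathbb P(\mathcal E)\le\mathbb E_{\mathcal P}\sum_{|S|\le2\alpha}\mathbb P(S\text{ is anchored})\,\mathbb P\bigl(O(\mathcal P_S)\mid\mathcal P\bigr)\le(4e)^\alpha t^{6\alpha}\eta.$$
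Finally, $4e(100m)^2\le t^4$ because $m=O(t\log t)$. ∎

## 6. Proof of Proposition 4

By Lemma 7, it suffices to show that whp no obstruction for $G(t)$ is solid in $G(3t)$. Put $R=\lceil\log^2t\rceil$.

**Large boundary.** For an integer $\alpha>R$, let $\mathcal U$ consist of the sets with $b(U)\ge1$ and $(\alpha-1)k<|\partial U|\le\alpha k$. By (1), each such set satisfies $|\partial^+U|\ge\alpha k/2$ and $r\,b(U)\le r|\partial^+U|/k$. By (2), it is an obstruction for $G(t)$ with probability at most $e^{-\alpha t/3}$.

Lemma 8 thus applies with $\eta=2^{m+5\alpha}e^{-\alpha t/3}$. Since $m=o(Rt)$, the total probability for these sets is at most
$$\sum_{\alpha>R}t^{10\alpha}2^{m+5\alpha}e^{-\alpha t/3}\le\sum_{\alpha>R}e^{-\alpha t/4}=o(1).$$

**Small boundary.** Let $\mathcal U$ consist of the sets with $|\partial U|\le Rk$. Fix a partition $\mathcal P$ with at most $m+5R$ parts. Direct each edge of $G$ from $X$ to $Y$, give it weight $1/k$, and contract the parts. By (1), each $\mathcal P$-set satisfies $w^+(U)-w^-(U)=b(U)\in\mathbb Z$.

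Let $O'$ be the event that some $\mathcal P$-set with $b(U)\ge1$ has no edge of $G(t-1)$ in $\partial^+U$. By stability and Lemma 6,
$$\mathbb P(O')\le\exp(-t^{\varepsilon/50}).$$

Condition on any $G(t)$ for which $O(\mathcal P)$ holds, and choose a witness $U$. By (1), $b(U)\le R$, so fewer than $rR$ edges of $\partial^+U$ lie in $G(t)$. Their labels are conditionally independent, and each exceeds $t-1$ with probability
$$\frac{e^{-(t-1)/k}-e^{-t/k}}{1-e^{-t/k}}\ge\frac{e^{-t/k}}t\ge t^{-16}.$$
The last step uses $t/k\le15\log t$. This is clear if $t\le k$, and otherwise follows from $t/k\le5\log n\le15\log k$.

If all these labels exceed $t-1$, then $O'$ occurs. Hence $\mathbb P(O(\mathcal P))\le t^{16rR}\,\mathbb P(O')$. Lemma 8 with $\alpha=R$ now bounds the remaining probability by
$$t^{10R+16rR}\exp(-t^{\varepsilon/50})=\exp\bigl(O(\log^3t)-t^{\varepsilon/50}\bigr)=o(1).\qquad∎$$

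## 7. The extremal graphs

The following is the construction of [5], with its parameters left free.

**Lemma 9.** *Let $1\le j\le k$ be an integer, and suppose $q=\lceil k/j\rceil<m$. There is $G\in\mathcal G(n,k)$ such that, for every $p$,*
$$\mathbb P(G_p\text{ has a perfect matching})\le q\bigl(1-(1-p)^j\bigr)^{m/q}.$$

*Proof.* Write $k=j_1+\dots+j_q$ with $1\le j_i\le j$. Put $\ell=\lfloor(n-1)/(qk)\rfloor$, so that $\ell\ge1$ and $\ell+1\ge m/q$. Take $q\ell$ disjoint simple $k$-regular bipartite graphs, called *blocks*, with $n-1$ vertices per class in total. This is possible because such graphs exist with any class size at least $k$.

Arrange the blocks in $q$ chains of length $\ell$, and add vertices $u\in X$ and $v\in Y$. In each block of chain $i$, delete a matching of size $j_i$, and call its ends *deficient*. In each chain, add the following $\ell+1$ edge sets, called *links*:

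* the edges from $u$ to the deficient $Y$-vertices of the first block;
* for each pair of consecutive blocks, a perfect matching from the deficient $X$-vertices of the earlier block to the deficient $Y$-vertices of the later one;
* the edges from the deficient $X$-vertices of the last block to $v$.

The resulting graph lies in $\mathcal G(n,k)$.

Each block has equal classes, so a perfect matching uses equally many edges from the two links that meet it. The matching therefore meets every link of the chain into which $u$ is matched. Each link has at most $j$ edges, and different links are disjoint. A union bound over the chains finishes the proof. ∎

**Corollary 10.** *Suppose that $t\to\infty$, $t=o(k)$, and $\kappa m\ge(1+\gamma)t\log t$ for a fixed $\gamma>0$. Then for some $G\in\mathcal G(n,k)$, whp $G(t)$ has no perfect matching.*

*Proof.* Take $j=\lceil k\log2/t\rceil$ and $p=1-e^{-t/k}$. Then $(1-p)^j=\frac12+o(1)$ and $q=(1+o(1))t/\log2<m$. The logarithm of the bound in Lemma 9 is
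$$\log t+O(1)-(1+o(1))\kappa m/t\to-\infty.\qquad∎$$

## 8. Proofs of the theorems

**Proof of Theorem 3.** We may assume $\varepsilon\le1/2$. If $T\ge3k\log n$, then $G(T)=G$ with probability at least $1-nk\cdot n^{-3}$, and $G$ has an $r$-factor.

Otherwise $k\ge n^{1/3}$ for large $n$. Put
$$t=\max\{(1+\varepsilon)T,\ 0.9\log n\}\le5k\log n.$$
Since $t\to\infty$ and $t\ge T$, we have $\log(2m)\le(1+o(1))\log t$. Hence
$$\kappa m=T\log(2m)\le\frac{1+o(1)}{1+\varepsilon}\,t\log t\le(1-\varepsilon/2)\,t\log t.$$
As $\rho\le\kappa$, the triple $(m,t,k)$ is $(\kappa,\varepsilon/2)$-admissible. By (3), whp $\sigma=\max\{\tau_{\rm deg},(1+\varepsilon)T\}$ lies in $[t,3t]$. Apply Proposition 4 with $H=G(\sigma)$. ∎

**Proof of Theorem 1.** In (a), the bound on $k$ gives $T\le(1+o(1))\log n/(1+\varepsilon)$. By (3), whp $(1+\varepsilon/2)T<\tau_{\rm deg}$. Theorem 3, applied with $\varepsilon/2$, gives $\tau_{\rm fac}\le\tau_{\rm deg}$ whp. The reverse inequality always holds.

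In (b), put $t=(1+\varepsilon/2)\log n$. Then $t=o(k)$, and $\kappa m\ge(1+\varepsilon/4)t\log t$ for large $n$. For the graph of Corollary 10, whp $G(t)$ has no perfect matching, while $\tau_{\rm deg}<t$ by (3). ∎

**Proof of Theorem 2(a).** Note that $kp_*=\max\{\log n,T\}$ and $p_*=o(1)$. By monotonicity, it suffices to consider $p=(1\pm\varepsilon)p_*$. Put $t=-k\log(1-p)$.

If $p=(1+\varepsilon)p_*$, then $t\ge(1+\varepsilon)\max\{\log n,T\}$. Theorem 3 and (3) give an $r$-factor whp.

If $p=(1-\varepsilon)p_*$, then $t=(1-\varepsilon+o(1))\max\{\log n,T\}$. When $T\le\log n$, whp $G(t)$ has an isolated vertex. When $T>\log n$, we have $m\to\infty$ and $t\log t=(1-\varepsilon+o(1))\kappa m$, so Corollary 10 applies. ∎

**Proof of Theorem 2(b).** Put $x=-\log(1-p)$, $t=xk$ and $c=\rho(x)=x\psi(p)$. If $k\ge(1+\varepsilon)k_p$, then
$$\frac{cm}{t\log t}=\frac{\psi(p)\,n}{k^2\log(xk)}\le\frac{1+o(1)}{(1+\varepsilon)^2}.$$
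So $(m,t,k)$ is $(c,\varepsilon/2)$-admissible for large $n$, and the other hypotheses of Proposition 4 hold as well. By (3), whp $G(t)$ has minimum degree at least $r$. Apply the proposition with $H=G(t)$.

Now let $k\le(1-\varepsilon)k_p$. If $k\le n^{1/3}$, Lemma 9 with $j=1$ gives the bound $kp^{n/k^2}=o(1)$. Otherwise, take $j$ attaining the maximum in $\psi(p)$. Then $q=(1+o(1))k/j<m$, and the logarithm of the bound in Lemma 9 is at most
$$\log k-(1+o(1))\frac{\psi(p)\,n}{k^2}\le\frac{\log n}2\left(1-\frac{1+o(1)}{(1-\varepsilon)^2}\right)\to-\infty.\qquad∎$$
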